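\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\ga}{\widehat{\mathfrak g}}
\newcommand{\h}{\mathfrak h}
\newcommand{\bb}{\mathfrak b}
\newcommand{\n}{\mathfrak n}
\newcommand{\ab}{\mathfrak a}
\newcommand{\Wa}{\widehat W}
\newcommand{\Dap}{\widehat\Delta^+}
\newcommand{\Wab}{\mathcal W^\sigma_{ab}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\al}{\bar\alpha}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\hts}{\operatorname{ht}_\sigma}

\begin{document}

\title[Borel stable abelian subalgebras]{A short count of the Borel stable abelian subalgebras in $\Z_2$-graded Lie algebras}
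\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Abelian subalgebra, involution, affine Weyl group, alcove}
\subjclass[2020]{Primary 17B20}

\begin{abstract}
Let $\g=\g_0\oplus\g_1$ be a $\Z_2$-graded simple Lie algebra and $\bb_0$ a Borel subalgebra of $\g_0$. Cellini, M\"oseneder Frajria and Papi parametrized and counted the $\bb_0$-stable abelian subalgebras of $\g_1$. We give a short proof of their theorem which uses no Lie algebra homology and treats inner and outer involutions together.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short solution of a problem raised by Panyushev in \cite[\S3]{Pan2}. \textsl{Given an involution $\sigma$ of a complex simple Lie algebra $\g$, with eigenspace decomposition $\g=\g_0\oplus\g_1$, and a Borel subalgebra $\bb_0$ of $\g_0$, parametrize and count the $\bb_0$-stable abelian subalgebras of $\g_1$.} By work of Kostant \cite{Ko1} and Panyushev \cite{Pan1}, these subalgebras govern the extremal eigenvalues of the Casimir element of $\g_0$ on the exterior powers of $\g_1$.

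The model for the answer is Peterson's theorem \cite{Ko2}: a Borel subalgebra of a simple Lie algebra of rank $n$ has $2^n$ abelian ideals. Cellini and Papi \cite{CP} explained this number by matching the ideals with the alcoves in twice the fundamental alcove. The graded problem was solved by Cellini, M\"oseneder Frajria and Papi \cite{CMP}. They use the Garland--Lepowsky theorem \cite{GL} and the homology Laplacian to match the subalgebras with the alcoves of a polytope $D_\sigma$, and then compute its volume. The homological argument is given again in \cite{MP}, and the parametrization is quoted from \cite{CMP} in \cite{CMPP,GMP}. We know of no other proof of the enumeration.

To state their result, let $\g$ be of type $X_N$. Kac's classification attaches to $\sigma$ an affine Lie algebra $\ga$ of type $X_N^{(k)}$, $k\in\{1,2\}$, with simple roots $\alpha_0,\dots,\alpha_n$ and labels $a_0,\dots,a_n$, together with coprime integers $s_0,\dots,s_n\ge0$ such that $k\sum a_is_i=2$. Up to a symmetry of the diagram there are two cases.
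\begin{itemize}
\item[(S)] $\g_0$ is semisimple. Then $s_p=1$ for one index $p$, the other $s_i$ vanish, and $ka_p=2$.
\item[(H)] $\g_0$ is not semisimple (the hermitian symmetric case). Then $k=1$, $s_0=s_q=a_0=a_q=1$ for some $q\ne0$, and the other $s_i$ vanish.
\end{itemize}
The \emph{degree} of a root $\gamma=\sum m_i\alpha_i$ is $\hts(\gamma)=\sum m_is_i$. An element $w$ of the Weyl group $\Wa$ of $\ga$ is \emph{$\sigma$-minuscule} if every root in
\[
N(w)=\{\beta>0\mid w^{-1}\beta<0\}
\]
has degree $1$. Let $\Wab$ be the set of these elements.

Write $W_\sigma$ and $\ell_\sigma$ for the Weyl group and the connection index of the root system of $\g_0$. Write $W_f$ and $\ell_f$ for those of the root system with basis $\alpha_1,\dots,\alpha_n$. A real root of $\ga$ is \emph{long} if it has maximal length, and $L$ is the number of long roots among $\alpha_1,\dots,\alpha_n$. In case (S), put $\chi=1$ if $\alpha_p$ is long and $\chi=0$ otherwise.

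\begin{maintheorem}[\cite{CMP}]
The $\bb_0$-stable abelian subalgebras of $\g_1$ are in bijection with $\Wab$, and
\[
|\Wab|=
\begin{cases}
a_0(1+\chi)\,k^{n-L}\,\dfrac{|W_f|}{|W_\sigma|}-\chi&\text{in case \textup{(S)},}\\[3mm]
\dfrac{|W_f|}{|W_\sigma|}\left(1+\dfrac{\ell_\sigma}{\ell_f}\right)&\text{in case \textup{(H)}.}
\end{cases}
\]
\end{maintheorem}

We keep from \cite{CMP} the plan of counting by volumes, the polytopes $D_\sigma\subseteq P_\sigma$, and the division of $D_\sigma$ into two pieces in case (H). No result of that paper is assumed. The proof becomes shorter in three ways.

First, the bijection follows from one induction on height, using only the invariant form and the fact that the simple root vectors generate the positive part of $\ga$. This replaces all the homology. The induction is modelled on the classical proof that finite biconvex sets of roots are inversion sets, a criterion which gives the bijection for abelian ideals in \cite{CP}. We run it on root vectors instead of roots, so imaginary roots and twisted types need no special care.

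Second, we place the origin at the point where each root equals its degree, as is done in \cite{CMPP}. The volume of $P_\sigma$ can then be read off from a single dual label. This removes the auxiliary affine root systems and the case by case computation of a lattice index in \cite[\S5]{CMP}.

Third, we compare $D_\sigma$ with $P_\sigma$ by means of a nearest point inequality and a central symmetry. The inequality serves both in case (H) and when $\chi=0$. The symmetry gives the term $-1$ when $\chi=1$, in place of the construction and study of a special element of $\Wa$ in \cite[\S5]{CMP}.

Section 2 lists the textbook facts that we use. Section 3 proves the bijection and Section 4 describes $D_\sigma$. Sections 5 and 6 prove the two formulas.

\section{Preliminaries}

Our references are \cite{Kac}, whose numbering of affine diagrams we adopt, and \cite{Bou}. For a lattice $\Lambda$, we write $T(\Lambda)$ for the group of translations by its elements.

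\medskip\noindent\textbf{2.1.}
By \cite[Theorems 8.5 and 8.6]{Kac}, we may take
\[
\ga=\bigoplus_{j\in\Z}\bigl(t^j\otimes\g_{j\bmod 2}\bigr)\oplus\C c\oplus\C d ,
\]
with Cartan subalgebra $\h_\sigma\oplus\C c\oplus\C d$, where $\h_\sigma$ is a Cartan subalgebra of $\g_0$. The root spaces $\ga_\gamma$ of degree $j\neq0$ are the $\h_\sigma$-weight spaces of $t^j\otimes\g_{j\bmod2}$. The roots of degree $0$ are the roots of $\g_0$, and the $\alpha_i$ with $s_i=0$ form a basis for them. Since Borel subalgebras of $\g_0$ are conjugate, we may assume that $\bb_0=\h_\sigma\oplus\n_0$, where $\n_0$ is the sum of the positive root spaces of degree $0$.

Let $\Dap$ be the set of positive roots of $\ga$ and $r_i\in\Wa$ the reflection in $\alpha_i$. We need the following facts from \cite[Chapters 1--3 and 5]{Kac}.
\begin{itemize}
\item[(a)] The invariant form $(\ ,\ )$ pairs $\ga_\gamma$ with $\ga_{-\gamma}$ nondegenerately. Real root spaces have dimension one.
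\item[(b)] For $w\in\Wa$, the space $\n_w=\bigoplus_{\gamma\in w\Dap}\ga_\gamma$ is the subalgebra generated by $\ga_{w\alpha_0},\dots,\ga_{w\alpha_n}$. (For $w=1$ this is the triangular decomposition, and every $w$ lifts to an automorphism of $\ga$.)
\item[(c)] The set $N(w)$ is finite, consists of real roots, and determines $w$. If $w\alpha_i>0$, then $N(wr_i)=N(w)\cup\{w\alpha_i\}$.
\end{itemize}

\medskip\noindent\textbf{2.2.}
Let $\bar\gamma$ be the restriction of a root $\gamma$ to $\h_\sigma$. These restrictions span a real vector space $V$ of dimension $n$, which the normalized invariant form makes Euclidean. For $0\ne\alpha\in V$ put $\alpha^\vee=2\alpha/(\alpha,\alpha)$. We regard a root as the affine function
\[
\gamma(x)=(\bar\gamma,x)+\hts(\gamma)
\]
on $V$. Let $\Delta_0,\Delta_1\subset V$ be the sets of nonzero weights of $\g_0,\g_1$, and let $\Delta_0^+$ be the set of roots of $\n_0$. By 2.1, the real roots are exactly the functions
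\begin{equation}\label{roots}
x\mapsto(\alpha,x)+j,\qquad j\in\Z,\quad\alpha\in\Delta_{j\bmod2}.
\end{equation}
Their zero sets are the \emph{walls}, and the components of the complement of the walls are the \emph{alcoves}. The group $\Wa$ acts on $V$ as the group generated by the reflections in the walls, and it permutes the alcoves simply transitively. The fundamental alcove is $C_1=\{x\mid\alpha_i(x)>0\text{ for all }i\}$, and $N(w)$ is the set of positive real roots which are negative on $wC_1$. This is the action of \cite[\S6.6]{Kac} with the origin moved, taken at the level where $\sum a_i\alpha_i$ equals $2/k$ instead of $1$.

By \cite[\S\S6.1--6.3]{Kac}, long roots have squared length $2k$, and the dual labels $a_i^\vee$ are positive integers satisfying
\begin{equation}\label{dual}
a_i^\vee=\tfrac12a_i(\alpha_i,\alpha_i),\qquad a_0^\vee=1,\qquad\sum_{i=0}^na_i^\vee\al_i^\vee=0 .
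\end{equation}
Moreover $a_0=1$, except in type $A_{2n}^{(2)}$, where $a_0=k=2$ and $L=1$.

\medskip\noindent\textbf{2.3.}
Let $\Delta_f$ be the root system with basis $\al_1,\dots,\al_n$, and let $Q_f$, $Q_f^\vee$ be its root and coroot lattices. By \cite[\S6.5]{Kac},
\[
\Wa=W_f\ltimes T\bigl(\tfrac2kM\bigr),\qquad
M=\begin{cases}Q_f&\text{if }k>a_0,\\ Q_f^\vee&\text{otherwise.}\end{cases}
\]
Here $W_f$ acts as the stabilizer of the point where $\alpha_1,\dots,\alpha_n$ vanish. If $k>a_0$, then $\al_i=2\al_i^\vee$ for long $\alpha_i$ and $\al_i=\al_i^\vee$ for the others. Hence $[Q_f^\vee:M]=k^L/a_0$ in every case.

We normalize volumes so that $2Q_f^\vee$ has covolume $1$. A fundamental domain for a group $F\ltimes T(\Lambda)$, with $F$ finite and $\Lambda$ of rank $n$, has volume $\operatorname{covol}(\Lambda)/|F|$. Therefore
\begin{equation}\label{alcove}
\Vol(C_1)=\frac1{a_0\,k^{n-L}\,|W_f|}.
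\end{equation}

\medskip\noindent\textbf{2.4.}
Call the walls $(\alpha,x)=2m$, with $\alpha\in\Delta_0$ and $m\in\Z$, \emph{even}, and call the components of their complement \emph{cells}. Let $Q_\sigma^\vee$ be the coroot lattice of $\Delta_0$. The reflections in the even walls generate
\[
\Wa_\sigma=W_\sigma\ltimes T(2Q_\sigma^\vee),
\]
the affine Weyl group of $\Delta_0$ dilated by $2$. By \cite[V.3 and VI.2]{Bou}, this group is transitive on the cells, the set
\[
P_\sigma=\{x\in V\mid0<(\alpha,x)<2\text{ for all }\alpha\in\Delta_0^+\}
\]
is a cell, and its closure $\overline P_\sigma$ contains exactly one point of each $\Wa_\sigma$-orbit.

\section{The set $\Wab$}

We identify $\g_1$ with $t^{-1}\otimes\g_1\subset\ga$. This preserves the action of $\g_0$ and the property that two elements commute. For $w\in\Wab$ put
\[
\ab_w=\bigoplus_{\beta\in N(w)}\ga_{-\beta}\subseteq t^{-1}\otimes\g_1 .
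\]

\begin{theorem}\label{bijection}
The map $w\mapsto\ab_w$ is a bijection from $\Wab$ onto the set of $\bb_0$-stable abelian subalgebras of $\g_1$.
\end{theorem}

\begin{proof}
We have $w\Dap=(-N(w))\cup(\Dap\setminus N(w))$. So for $w\in\Wab$,
\begin{equation}\label{nw}
\n_w=\ab_w\oplus\n_0\oplus(\text{root spaces of positive degree}).
\end{equation}
Since $\n_w$ is a subalgebra, comparing degrees gives $[\ab_w,\ab_w]=0$ and $[\n_0,\ab_w]\subseteq\ab_w$. Thus $\ab_w$ is abelian and $\bb_0$-stable. The map is injective by 2.1(c).

Now let $\ab\subseteq\g_1$ be abelian and $\bb_0$-stable. It is the sum of its intersections with the root spaces. Among the $w\in\Wab$ with $\ab_w\subseteq\ab$, which include $w=1$, choose one with $\dim\ab_w$ maximal, and suppose that $\ab_w\ne\ab$. Then there are $\beta\in w\Dap$ and a nonzero $v\in\ab\cap\ga_{-\beta}$. Choose them so that the height of $w^{-1}\beta$ is minimal. Note that $\beta$ has degree $1$.

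If $w^{-1}\beta$ is a simple root $\alpha_i$, then $wr_i\in\Wab$ and $\ab_{wr_i}=\ab_w\oplus\C v\subseteq\ab$, by 2.1(a) and (c). This contradicts the choice of $w$.

Otherwise $\ga_\beta\subseteq[\n_w,\n_w]$ by 2.1(b). By 2.1(a) there are then $\gamma,\gamma'\in w\Dap$ with $\gamma+\gamma'=\beta$, and $y\in\ga_\gamma$, $y'\in\ga_{\gamma'}$, such that
\[
([v,y],y')=(v,[y,y'])\ne0 .
\]
The degrees of $\gamma$ and $\gamma'$ add up to $1$, so after exchanging $y$ and $y'$ if necessary we have $\hts(\gamma)\le0$. By \eqref{nw}, $y$ lies in $\ab_w$ or in $\n_0$. The first is impossible, because $\ab$ is abelian and $[v,y]\ne0$. So $y\in\n_0$, and $[v,y]$ is a nonzero element of $\ab\cap\ga_{-\gamma'}$. Since $w^{-1}\gamma'=w^{-1}\beta-w^{-1}\gamma$ has smaller height than $w^{-1}\beta$, this contradicts the choice of $\beta$.
\end{proof}

\section{The polytope $D_\sigma$}

For each index $i$ with $s_i=1$ put $\mu_i=-\al_i$, so that $\alpha_i(x)=1-(\mu_i,x)$. Distinct simple roots have nonpositive scalar product, so $\mu_i$ is dominant for $\Delta_0^+$. Define
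\[
D_\sigma=\{x\in P_\sigma\mid(\mu_i,x)<3\text{ whenever }s_i=1\}.
\]

\begin{proposition}\label{polytope}
We have
\begin{equation}\label{C1}
C_1=\{x\in P_\sigma\mid(\mu_i,x)<1\text{ whenever }s_i=1\}
\end{equation}
and $|\Wab|=\Vol(D_\sigma)/\Vol(C_1)$.
\end{proposition}

\begin{proof}
By \eqref{roots}, $P_\sigma$ is the set where all positive real roots of even degree are positive. In particular $C_1\subseteq P_\sigma$, and \eqref{C1} follows.

The real roots of odd degree greater than $1$ are the functions $\gamma+2m$, with $\gamma$ a real root of degree $1$ and $m\ge1$. Such a $\gamma$ is the sum of one $\alpha_i$ with $s_i=1$ and some simple roots of degree $0$, so $\gamma\ge\alpha_i$ on $P_\sigma$. Hence all these roots are positive at a point of $P_\sigma$ if and only if the roots $\alpha_i+2$ with $s_i=1$ are positive there.

Thus $D_\sigma$ is the set where all positive real roots of degree different from $1$ are positive. Up to walls, it is the union of the alcoves $wC_1$ with $w\in\Wab$.
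\end{proof}

The next lemma is the classical fact that the fundamental alcove lies in the Voronoi cell of the coroot lattice (see \cite[Chapter 21]{CS}), applied to $\Delta_0$.

\begin{lemma}\label{nearest}
If $x\in P_\sigma$ and $\lambda\in Q_\sigma^\vee$, then $(\lambda,x)\le(\lambda,\lambda)$.
\end{lemma}

\begin{proof}
Let $y$ be a point of the orbit $\Wa_\sigma\cdot0=2Q_\sigma^\vee$ nearest to $x$. No even wall strictly separates $y$ from $x$, since reflecting $y$ in it would give a nearer point. Hence $y\in\overline P_\sigma$, and $y=0$ by 2.4. Now expand $|x|^2\le|x-2\lambda|^2$.
\end{proof}

\section{The semisimple case}

Assume that we are in case (S), and write $\mu=\mu_p$.

\begin{lemma}\label{index}
The group $Q_f^\vee/Q_\sigma^\vee$ is generated by $\mu^\vee$ and has order $1+\chi$. Consequently $\Vol(P_\sigma)=(1+\chi)/|W_\sigma|$.
\end{lemma}

\begin{proof}
Since $a_0^\vee=1$, the lattice $Q_f^\vee$ is generated by $\al_0^\vee,\dots,\al_n^\vee$, subject only to the relation in \eqref{dual}. The $\al_i^\vee$ with $i\ne p$ generate $Q_\sigma^\vee$. So the quotient is generated by $\mu^\vee=-\al_p^\vee$ and has order $a_p^\vee$. As $ka_p=2$, formula \eqref{dual} gives $a_p^\vee=(\alpha_p,\alpha_p)/k$. This positive integer is $2$ if $\alpha_p$ is long, and is less than $2$ otherwise. Finally, $P_\sigma$ is a fundamental domain for $W_\sigma\ltimes T(2Q_\sigma^\vee)$, and $2Q_\sigma^\vee$ has covolume $[Q_f^\vee:Q_\sigma^\vee]$.
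\end{proof}

\begin{lemma}\label{corner}
We have $\Vol(P_\sigma\setminus D_\sigma)=\chi\Vol(C_1)$.
\end{lemma}

\begin{proof}
If $\chi=0$, then $\mu^\vee\in Q_\sigma^\vee$ by Lemma \ref{index}. Lemma \ref{nearest} with $\lambda=\mu^\vee$ gives $(\mu,x)\le2$ on $P_\sigma$, so $D_\sigma=P_\sigma$.

Let $\chi=1$. Then $\mu^\vee\notin Q_\sigma^\vee$, so $\mu\notin\Delta_0$. Since $\mu$ is long and dominant, the Cauchy--Schwarz inequality shows that the integer $(\alpha,\mu^\vee)$ is $0$ or $1$ for every $\alpha\in\Delta_0^+$. It follows that $2\mu^\vee\in\overline P_\sigma$, and that the central symmetry
\[
\iota(x)=2\mu^\vee-x
\]
permutes the even walls. Hence $\iota P_\sigma$ is a cell, and $u\iota P_\sigma=P_\sigma$ for some $u\in\Wa_\sigma$.

The points $0$ and $2\mu^\vee$ lie in $\overline P_\sigma$ and are exchanged by $\iota$. So $u(0)$ and $u(2\mu^\vee)$ also lie in $\overline P_\sigma$. Since $\overline P_\sigma$ meets each orbit only once, $u$ fixes both points. Thus $u$ is linear and fixes $\mu$, and the isometry $u\iota$ of $P_\sigma$ satisfies
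\[
(\mu,u\iota x)=(\mu,\iota x)=4-(\mu,x).
\]
By \eqref{C1}, it maps $C_1$ onto $\{x\in P_\sigma\mid(\mu,x)>3\}$, which is the interior of $P_\sigma\setminus D_\sigma$.
\end{proof}

Proposition \ref{polytope}, the two lemmas and \eqref{alcove} give the first formula.

\begin{theorem}\label{semisimple}
In case \textup{(S)},
\[
|\Wab|=\frac{\Vol(P_\sigma)}{\Vol(C_1)}-\chi=a_0(1+\chi)\,k^{n-L}\,\frac{|W_f|}{|W_\sigma|}-\chi .
\]
\end{theorem}

\begin{example}
For $\g=\mathfrak{sl}_3$ and $\g_0=\mathfrak{so}_3$ we have $\Delta_0=\{\pm\alpha\}$, $\Delta_1=\{\pm\alpha,\pm2\alpha\}$ and $\mu=2\alpha$. In the coordinate $(\alpha,x)$, the sets $C_1$, $D_\sigma$, $P_\sigma$ are the intervals $(0,\frac12)$, $(0,\frac32)$, $(0,2)$, so there are three subalgebras. For $\g$ of type $E_8$ and $\g_0$ of type $D_8$ there are $2\cdot135-1=269$.
\end{example}

\section{The hermitian symmetric case}

Assume that we are in case (H). Then $\mu_0$ is the highest root of $\Delta_f$, and $\Vol(C_1)=1/|W_f|$ by \eqref{alcove}. Let $z\in V$ be the fundamental coweight of $\Delta_f$ dual to $\al_q$. It spans the orthogonal complement of $\Delta_0$, and $(\mu_0,z)=a_q=1$.

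For $i\in\{0,q\}$ the positive integer $a_i^\vee=\frac12(\alpha_i,\alpha_i)$ is at most $1$. Hence $a_i^\vee=1$ and $\mu_i=\mu_i^\vee$. By \eqref{dual}, the vector $\lambda=\mu_0+\mu_q$ lies in $Q_\sigma^\vee$, and $(\lambda,\lambda)=4+2(\alpha_0,\alpha_q)\le4$. Lemma \ref{nearest} therefore gives
\[
(\mu_0,x)+(\mu_q,x)\le4\qquad\text{for all }x\in P_\sigma .
\]
So on $P_\sigma$ the inequality $(\mu_0,x)>1$ implies $(\mu_q,x)<3$. The wall $(\mu_0,x)=1$ thus cuts $D_\sigma$ into the two pieces
\begin{align*}
D'_\sigma&=\{x\in P_\sigma\mid1<(\mu_0,x)<3\},\\
D''_\sigma&=\{x\in P_\sigma\mid(\mu_0,x)<1,\ (\mu_q,x)<3\}.
\end{align*}
As in \cite[\S6]{CMP}, the first is a prism and the second is a union of alcoves around one vertex.

\begin{lemma}\label{prism}
We have $\Vol(D'_\sigma)=\dfrac{\ell_\sigma}{\ell_f\,|W_\sigma|}$.
\end{lemma}

\begin{proof}
Translation by $2z$ commutes with $\Wa_\sigma$, preserves $P_\sigma$ and adds $2$ to $(\mu_0,x)$. Hence $D'_\sigma$ is a fundamental domain for $W_\sigma\ltimes T(\Lambda)$, where $\Lambda=2Q_\sigma^\vee\oplus2\Z z$. A basis of $\Lambda$ is obtained from the basis $2\al_1^\vee,\dots,2\al_n^\vee$ of $2Q_f^\vee$ by replacing $2\al_q^\vee$ with $2z$. So the covolume of $\Lambda$ is the coefficient of $\al_q^\vee$ in $z$, which is the $(q,q)$ entry of the inverse Cartan matrix of $\Delta_f$. A connection index is the determinant of the Cartan matrix, so by Cramer's rule this entry is $\ell_\sigma/\ell_f$.
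\end{proof}

\begin{lemma}\label{star}
We have $\Vol(D''_\sigma)=1/|W_\sigma|$.
\end{lemma}

\begin{proof}
We have $\alpha_i(x)=(\al_i,x+z)$ for $i\ge1$, and $\alpha_0(x)=2-(\mu_0,x+z)$. So $W_f$ acts with centre $-z$, and the $W_f$-stable set
\[
S=\{x\in V\mid-2<(\beta,x+z)<2\text{ for all }\beta\in\Delta_f\}
\]
meets the fundamental chamber of $W_f$ in $C_1$. Hence $\Vol(S)=|W_f|\Vol(C_1)=1$. Since $W_\sigma\subseteq W_f$, the part of $S$ in the open dominant chamber of $\Delta_0$ has volume $1/|W_\sigma|$.

It remains to see that this part is $D''_\sigma$. Let $x$ be in that chamber. The inequalities of $S$ for $\beta\in\Delta_0^+$ say that $x\in P_\sigma$. Every other positive root $\beta$ of $\Delta_f$ has $(\beta,z)=1$, and both $\beta-\al_q$ and $\mu_0-\beta$ are sums of elements of $\Delta_0^+$. So among these roots $(\beta,x)$ is largest for $\beta=\mu_0$ and smallest for $\beta=\al_q=-\mu_q$. The remaining inequalities therefore reduce to $(\mu_0,x)<1$ and $(\mu_q,x)<3$.
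\end{proof}

Adding the two volumes and applying Proposition \ref{polytope}, we obtain the second formula.

\begin{theorem}\label{hermitian}
In case \textup{(H)},
\[
|\Wab|=\frac{|W_f|}{|W_\sigma|}\left(1+\frac{\ell_\sigma}{\ell_f}\right).
\]
\end{theorem}

Theorems \ref{bijection}, \ref{semisimple} and \ref{hermitian} together prove the Main Theorem.

\begin{example}
In type $A_n$ we have $\ell_f=n+1$ and $\ell_\sigma=q(n+1-q)$, which gives $\binom{n+1}{q}+q\binom nq$ subalgebras. In type $E_7$ there are $56\,(1+\frac32)=140$. The values for all involutions are tabulated in \cite{CMP}.
\end{example}

\end{document}
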